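\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,bbm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theo}[definition]{Theorem}
\newtheorem{cor}[definition]{Corollary}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Gs}{G^*_{\Q}}
\newcommand{\df}{d_{f_{\Q}}}
\newcommand{\dP}{\,\mathrm{d}P}
\newcommand{\eps}{\varepsilon}

\title{Optimal Convergence Rates of Active Learning under Entropy and Noise Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the minimax rate of pool-based active learning in the nonparametric classification model of Mammen and Tsybakov. The Bayes rule belongs to a class with bracketing entropy of order $\delta^{-\rho}$, and the Tsybakov noise condition holds with exponent $\kappa$. For all $\rho>0$ and $\kappa\geq1$, we show that $n$ labels suffice for an excess risk of order $n^{-r}$, where $r=\min\{1,1/\rho,\kappa/(2\kappa+\rho-2)\}$. Sets with piecewise smooth boundary and convex sets satisfy a matching lower bound. The bounds agree up to constants if $\rho\neq2$ and $2-\rho<\kappa<\infty$, and up to a log-factor otherwise. Earlier bounds either lose a disagreement coefficient, which can grow polynomially, or need pointwise assumptions on the regression function. We also find the minimax rate for boundary fragments. The exponent that Castro and Nowak obtained under a two-sided pointwise assumption remains valid under the noise condition alone if and only if $\rho\leq2$ or $\kappa=1$.
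\end{abstract}

\noindent\emph{MSC2020 subject classifications:} 62C20, 62G05, 62L05.

\section{Introduction}

Let $(X_i,Y_i)_{i\geq1}$ be i.i.d.\ with law $\Q$, where $X_i\in\mathbb{R}^d$ and $Y_i\in\{0,1\}$. An active learner sees all $X_i$ and may ask for $n$ of the labels, one after another. Its aim is a set $\hat G$ whose misclassification error is close to that of the Bayes rule
\[
\Gs:=\Big\{x\ \Big|\ f_\Q(x)\geq\frac12\Big\},\qquad f_\Q(x):=\Q(Y=1|X=x).
\]
We work under the two conditions of \cite{MT,Tsy}. The first says that $\Gs$ lies in a class with bracketing entropy of order $\delta^{-\rho}$. For the second, put
\[
\df(G_1,G_2):=\int_{G_1\triangle G_2}|2f_\Q-1|\,\mathrm{d}\Q_X,\qquad d_\triangle(G_1,G_2):=\Q_X(G_1\triangle G_2),
\]
so that $\df(G,\Gs)$ is the excess risk of $G$. The noise condition with exponent $\kappa\geq1$ and constant $c_1\in(0,1)$ is
\begin{equation}\label{noise}
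\df(G,\Gs)\geq c_1d_\triangle^\kappa(G,\Gs)\quad\text{for all measurable }G.
\end{equation}
If $n$ random points are labelled and $\rho<1$, the minimax rate is $n^{-\kappa/(2\kappa+\rho-1)}$ \cite{MT,Tsy}. We ask for the corresponding rate of active learning.

Two lines of work give partial answers. Castro and Nowak \cite{CN} consider boundary fragments, that is, sets bounded by the graph of a single H\"older function $\gamma$. They obtain the rate $n^{-\kappa/(2\kappa+\rho-2)}$ up to a log-factor. In place of \eqref{noise}, they assume that $|2f_\Q(x)-1|$ is bounded above and below by multiples of $|x_d-\gamma(x_{-d})|^{\kappa-1}$. The adaptive methods of \cite{YCJ,LCK} keep the pointwise lower bound, and \cite{LCK} use an integrated upper bound to control the excess risk. All these methods rely on searching along vertical lines.

Hanneke \cite{Han} records the question of whether such improvements extend to general classes under entropy conditions. He and Koltchinskii \cite{Kol} show, for $\rho<1$ and up to log-factors, that $\theta\,\eps^{-(2\kappa+\rho-2)/\kappa}$ labels suffice for excess risk $\eps$. Here $\theta$ is the disagreement coefficient. This answers the question when $\theta$ is bounded. However, $\theta$ can be of order $\eps^{-1/\kappa}$, which cancels the whole gain. It grows polynomially already for boundaries of finite smoothness \cite{Wang}, and the resulting rates are not optimal, as noted in \cite{LCK}. For VC classes, Hanneke and Yang \cite{HY} obtain nearly minimax bounds without $\theta$. Their bounds contain the VC dimension times $\eps^{-2+2/\kappa}$. With the dimension $\eps^{-\rho}$ of an $\eps$-net, this is polynomially larger than the bound of \cite{CN} whenever $\kappa>1$. Results for smooth $f_\Q$, such as \cite{Min,ZN}, concern a different model. To the best of our knowledge, the minimax rate under \eqref{noise} has remained open, even for boundary fragments with uniform design.

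Our starting point is an idea that Meyer \cite{Mey} uses for passive learning with neural networks. He selects from a finite family of sets and measures the approximation error directly in $\df$. An assumed upper bound on $|2f_\Q-1|$ near the boundary then ensures that a strip of mass $\delta$ costs $\delta^\kappa$ rather than $\delta$. We show that an active learner can obtain such a bound from its sampling design instead of assuming it. We query each point by a short random walk of expected length $O(K)$, which fails to resolve only the part of $|2f_\Q-1|$ below level $1/K$. The unresolved part of a region of mass $\delta$ costs $O(\delta/K)$, and $K=\delta^{1-\kappa}$ recovers $\delta^\kappa$. We use this estimate along a nested sequence of brackets.

Several ingredients have predecessors. Repeated queries go back to \cite{Kaa}. Their use on the cells of a partition, with early stopping, is due to \cite{HY}. Stopped random walks are applied to populations of coins in \cite{LV}. Sampling in shrinking bands appears in \cite{BBZ}, and \cite{LCK} aggregate classifiers by never revising an assigned label.

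\subsection{Contribution}

\begin{itemize}
\item Theorems \ref{main} and \ref{lower} show that the minimax exponent under the entropy and noise conditions is
\begin{equation}\label{rate}
r:=\min\Big\{1,\ \frac1\rho,\ \frac{\kappa}{2\kappa+\rho-2}\Big\}.
\end{equation}
The upper bound holds for every class, includes $\rho\geq1$, and contains no disagreement coefficient. It is sharp for piecewise smooth boundaries and for convex sets.
\item Theorems \ref{frag} and \ref{lower} show that for boundary fragments with a design density bounded above and below, the exponent is
\begin{equation}\label{rate2}
r':=\min\Big\{\frac1\rho,\ \frac{\kappa}{2\kappa+\rho-2}\Big\}.
\end{equation}
So both pointwise bounds of \cite{CN} can be replaced by \eqref{noise} if $\rho\leq2$, but not if $\rho>2$ and $\kappa>1$.
\item Lemma \ref{probe} gives a query rule that estimates the positive and negative parts of $2f_\Q-1$ with small bias. It allows us to score a bracket without comparing it to a competitor.
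\end{itemize}

\subsection{Outline}

Section \ref{sec2} describes the classifier and bounds its error and its number of labels. Section \ref{sec3} derives the rates, Section \ref{sec4} shows that they are optimal, and Section \ref{sec5} discusses limitations. All proofs are in the appendices.

\subsection{Notation}

We abbreviate $P:=\Q_X$ and $s:=2f_\Q-1$. Then \eqref{noise} states that $\int_D|s|\dP\geq c_1P(D)^\kappa$ for all measurable $D$. The value $\kappa=\infty$ means that no noise condition is imposed. In that case $\kappa/(2\kappa+\rho-2):=1/2$.

We write $x_\pm:=\max\{\pm x,0\}$, $\lambda$ for the Lebesgue measure, and $x_{-j}$ for the vector $x$ without its $j$-th entry. Let $m$ be the largest integer strictly below $\beta>0$. The class $\mathcal{F}_{\beta,B}$ consists of the functions on $[0,1]^{d-1}$ for which the sup-norms of all derivatives of order at most $m$ and the $(\beta-m)$-H\"older constants of those of order $m$ sum to at most $B$. The symbols $\lesssim$ and $\asymp$ hide constants that depend only on the fixed parameters of a statement.

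\section{General Convergence Results}\label{sec2}

\subsection{Classification Setup}

An \emph{active learner with budget $n$} observes $X_1,X_2,\dots$, requests at most $n$ labels, and returns a measurable set $\hat G_n$. Each request may depend on the $X_i$, on earlier answers and on independent randomness. This is the pool-based model of \cite{Han,HY}. Our learners do not know $P$.

If $P(D)>0$, to \emph{draw a label from $D$} means to move forward in the sequence to the next $X_i\in D$ and to record $2Y_i-1$. Labels drawn from $D$ are i.i.d.\ with mean $\E[s(X)|X\in D]$ and are independent of the past.

A \emph{bracket} is a pair $(L,U)$ of measurable sets with $L\subseteq U$. It \emph{contains} $G$ if $L\subseteq G\subseteq U$. We regard it as a classifier that predicts $1$ on $L$, predicts $0$ outside $U$, and abstains on the \emph{gap} $U\setminus L$.

\subsection{Construction of the Classifier}

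Fix $a\geq2$ and $K\in\{1,2,4,\dots\}$. The letter $h$ always ranges over the powers of two in $[1,K]$.

\begin{definition}
Let $\xi_1,\xi_2,\dots\in\{-1,1\}$ be i.i.d., let $S_t:=\xi_1+\dots+\xi_t$, and let $\sigma_k$ be the first time at which $|S_t|=k$. Put $\bar\tau_h:=h^2/(2a\log(K/h))$, with $\bar\tau_K:=\infty$. Let $T$ be the first $t\geq1$ such that
\begin{enumerate}
\item[(P1)] $S_t=0$, or
\item[(P2)] $t=K^2$, or
\item[(P3)] $t=\sigma_{2h}$ for some $h$ with $\sigma_{2h}-\sigma_h\leq\bar\tau_h$.
\end{enumerate}
The \emph{$K$-probe} uses $T$ labels and returns $Z:=\operatorname{sign}(S_T)\in\{-1,0,1\}$.
\end{definition}

The probe gives up at the first tie. It reports a sign if the lead lasts long or doubles quickly. For $y\geq0$ define
\[
b_K(y):=2\sum_h\frac1h\Big(\frac hK\Big)^ae^{-hy},\qquad
\psi_K(y):=\min\Big\{K,\frac{\log^2(e+Ky)}{y}\Big\}.
\]
Since $a\geq2$, we have $b_K\leq4/K$.

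\begin{lemma}\label{probe}
Let $x:=\E\xi_1$. There is a number $b\in[0,b_K(|x|)]$ such that
\[
\Prob(Z=1)=x_++b,\qquad\Prob(Z=-1)=x_-+b.
\]
Moreover, $\E T\leq C_a\psi_K(|x|)$, where $C_a$ depends only on $a$.
\end{lemma}

The pointwise excess losses of predicting $0$ and $1$ are $s_+$ and $s_-$. Up to the bias $b$, a prediction is therefore contradicted by the probe with probability equal to its excess loss.

\begin{definition}\label{alg}
Let $0\leq i<J$ be integers and let $R_i$ be a measurable set. For $i<j\leq J$, let $\mathcal{B}_j$ be a finite family of brackets, $m_j\in\mathbb{N}$, and $K_j$ a power of two. The \emph{cells} are the atoms of the finite partition generated by $R_i$ and all sets occurring in these brackets. For $j=i+1,\dots,J$ proceed as follows.
\begin{enumerate}
\item Repeat $m_j$ times: take the next unlabelled point $X$. If $X\in R_{j-1}$, let $Z$ be the result of a $K_j$-probe with labels drawn from the cell of $X$. Otherwise set $Z:=0$.
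\item A pair $(X,Z)$ \emph{contradicts} $(L,U)$ if $X\in L$ and $Z=-1$, or if $X\notin U$ and $Z=1$. Choose $(\hat L_j,\hat U_j)\in\mathcal{B}_j$ with the fewest contradictions among the $m_j$ pairs.
\item Set $R_j:=R_{j-1}\cap(\hat U_j\setminus\hat L_j)$.
\end{enumerate}
The output is $\hat G:=\bigcup_{j>i}(R_{j-1}\cap\hat L_j)$.
\end{definition}

A point is classified at the level at which it leaves $R_j$, and this decision is final. The selected brackets need not contain $\Gs$. Hence we never have to sample from the whole region on which plausible classifiers disagree, and this is why no disagreement coefficient appears.

\subsection{Consistency Results}

Put $\delta_j:=2^{-j}$ and $\eps:=\delta_J$. Let $\bar s(x)$ be the $P$-average of $s$ over the cell of $x$, with $\bar s:=0$ on null cells.

\begin{prop}\label{general}
In Definition \ref{alg}, assume that $P(R_i)\leq\delta_i$ and that for every $j$
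\begin{enumerate}
\item[(i)] all brackets in $\mathcal{B}_j$ satisfy $P(U\setminus L)\leq\delta_j$,
\item[(ii)] some bracket $(L_j^*,U_j^*)\in\mathcal{B}_j$ contains $\Gs$.
\end{enumerate}
Let $v_j,w_j$ be numbers such that almost surely
\[
\int_{R_{j-1}}b_{K_j}(|\bar s|)\dP\leq v_j,\qquad m_j\int_{R_{j-1}}\psi_{K_j}(|\bar s|)\dP\leq w_j.
\]
Then
\begin{equation}\label{err}
\E\int_{(\hat G\triangle\Gs)\cap R_i}|s|\dP\leq2\eps+2\sum_{j>i}\Big(v_j+\frac{\log|\mathcal{B}_j|}{m_j}\Big).
\end{equation}
If $n\geq4C_a\sum_jw_j$, then more than $n$ labels are used with probability at most $\exp\big(-n/(2\max_jK_j^2)\big)$.
\end{prop}

Since $P(R_{j-1})\leq2\delta_j$, we may always take
\begin{equation}\label{crude}
v_j=8\delta_j/K_j,\qquad w_j=2m_j\delta_jK_j.
\end{equation}
The noise condition will only be needed to improve on \eqref{crude} at coarse levels.

\section{Convergence Rates for Active Learning}\label{sec3}

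\subsection{Conditions on the Bayes Rule}

\begin{definition}
Let $\mathfrak{Q}$ be a class of distributions. A finite family $\mathcal{B}$ of brackets is a \emph{$\delta$-bracketing} of $\mathfrak{Q}$ if, for every $\Q\in\mathfrak{Q}$, all gaps have $\Q_X$-measure at most $\delta$ and some bracket contains $\Gs$.
\end{definition}

For a fixed marginal this is the usual bracketing of a class of sets. It also covers unknown marginals whose densities with respect to a common measure are uniformly bounded.

\subsection{Main Theorem}

Let $r$ be given by \eqref{rate}. Set $\ell:=0$ if
\begin{equation}\label{nolog}
\rho>2,\qquad\text{or}\qquad\rho<2\ \text{ and }\ 2-\rho<\kappa<\infty,
\end{equation}
and $\ell:=1+3r$ otherwise.

\begin{theo}\label{main}
Let $\rho>0$, $\kappa\in[1,\infty]$, $A\geq1$ and $n\geq2$. Let $\mathfrak{Q}$ be a class of distributions with the following properties.
\begin{itemize}
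\item[(a)] For every $\delta\in[1/n,1]$ there is a $\delta$-bracketing $\mathcal{B}$ of $\mathfrak{Q}$ with $\log|\mathcal{B}|\leq A\delta^{-\rho}$.
\item[(b)] Every $\Q\in\mathfrak{Q}$ satisfies \eqref{noise}.
\end{itemize}
Then there is an active learner with budget $n$ such that
\[
\sup_{\Q\in\mathfrak{Q}}\E\big[\df(\hat G_n,\Gs)\big]\leq C\Big(\frac An\Big)^r\log^\ell n,
\]
where $C$ depends only on $\rho$, $\kappa$ and $c_1$.
\end{theo}

The passive lower bounds of \cite{MT,Tsy}, applied with the exponents $\kappa$ and $1$, limit passive learning in this model to the exponent $\min\{\kappa/(2\kappa+\rho-1),1/(1+\rho)\}$. The exponent $r$ is strictly larger for every finite $\kappa$. For $\rho>1$ it is strictly larger even without a noise condition.

\subsection{Results for Regular Boundaries}

Let $d\geq2$ and $M\geq1$. For a class $\mathcal{G}$ of subsets of $[0,1]^d$, let $\mathfrak{Q}(\mathcal{G})$ contain all $\Q$ on $[0,1]^d\times\{0,1\}$ such that \eqref{noise} holds, $\Gs\in\mathcal{G}$, and $\Q_X$ has a Lebesgue density bounded by $M$.

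\begin{definition}
For $u\geq1$ and a class $\mathcal{F}$ of functions on $[0,1]^{d-1}$, let $\mathcal{K}_u^{\mathcal{F}}$ consist of all unions of at most $u$ sets of the form
\[
D\cap\{x\ |\ \iota x_j\leq\gamma(x_{-j})\},
\]
where $D\subseteq[0,1]^d$ is a closed axis-parallel box, $j\leq d$, $\iota\in\{-1,1\}$ and $\gamma\in\mathcal{F}$. The empty union is allowed.
\end{definition}

These are the sets of \cite[Definition 3.4]{Mey} without the side conditions imposed there. In particular, no upper bound on $|s|$ is required.

\begin{cor}\label{examples}
In cases (a) and (b) below, there are active learners with
\[
\sup_{\Q\in\mathfrak{Q}(\mathcal{G})}\E\big[\df(\hat G_n,\Gs)\big]\lesssim n^{-r}\log^\ell n.
\]
In case (c) the same holds with $\ell+2r$ in place of $\ell$.
\begin{itemize}
\item[(a)] $\mathcal{G}=\mathcal{K}_u^{\mathcal{F}}$ with $\mathcal{F}=\mathcal{F}_{\beta,B}$, and $\rho=(d-1)/\beta$.
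\item[(b)] $\mathcal{G}$ is the class of convex Borel subsets of $[0,1]^d$, and $\rho=(d-1)/2$.
\item[(c)] $\mathcal{G}=\mathcal{K}_u^{\mathcal{F}}$, where $\mathcal{F}$ has the following property for some $C$ and all small $\delta$. Each $\gamma\in\mathcal{F}$ is uniformly within $\delta$ of a ReLU network with at most $C\log\delta^{-1}$ layers and at most $C\delta^{-\rho}\log\delta^{-1}$ nonzero weights, all of which are multiples of $2^{-\lceil C\log\delta^{-1}\rceil}$ in $[-1,1]$.
\end{itemize}
\end{cor}

Condition (c) is the approximation hypothesis of \cite[Theorem 3.5]{Mey}. By \cite[Lemma 3.9]{Mey} it holds for the compositional classes of \cite{SH}, with a value of $\rho$ that depends on their effective dimensions and not on $d$.

The cap $r\leq1$ is the price of finding small components. For a single boundary fragment it disappears. Let $\mathcal{G}_{\beta,B}$ consist of the sets $\{x\in[0,1]^d\,|\,x_d\leq\gamma(x_{-d})\}$ with $\gamma\in\mathcal{F}_{\beta,B}$ and $0\leq\gamma\leq1$. Let $\mathfrak{Q}_{\beta,B}$ contain those $\Q\in\mathfrak{Q}(\mathcal{G}_{\beta,B})$ whose design density is also at least $1/M$.

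\begin{theo}\label{frag}
Let $\rho=(d-1)/\beta$, $\kappa\in[1,\infty]$, and let $r'$ be given by \eqref{rate2}. Set $\ell':=0$ under \eqref{nolog} and $\ell':=1+3r'$ otherwise. Then there are active learners with
\[
\sup_{\Q\in\mathfrak{Q}_{\beta,B}}\E\big[\df(\hat G_n,\Gs)\big]\lesssim n^{-r'}\log^{\ell'}n.
\]
\end{theo}

\section{Lower Bound}\label{sec4}

The following theorem shows that the exponents in Theorem \ref{frag} and in Corollary \ref{examples}(a),(b) are optimal. Since case (a) realizes every $\rho>0$, the same is true of Theorem \ref{main}.

\begin{theo}\label{lower}
Let $\kappa\in[1,\infty]$ and $c_1\in(0,1)$. For $\mathcal{G}$ and $\rho$ as in Corollary \ref{examples}(a) or (b),
\[
\liminf_{n\to\infty}\ \inf_{\hat G_n}\ \sup_{\Q\in\mathfrak{Q}(\mathcal{G})}n^{r}\,\E\big[\df(\hat G_n,\Gs)\big]>0.
\]
In the setting of Theorem \ref{frag},
\[
\liminf_{n\to\infty}\ \inf_{\hat G_n}\ \sup_{\Q\in\mathfrak{Q}_{\beta,B}}n^{r'}\,\E\big[\df(\hat G_n,\Gs)\big]>0.
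\]
The infima run over all active learners with budget $n$.
\end{theo}

The three terms in \eqref{rate} come from a small hidden component, from fine oscillations with little noise, and from coarser oscillations with much noise. The constructions are of a standard type, and the last one is essentially that of \cite{CN}. We include the proof in order to cover our classes and every $c_1$.

\section{Concluding Remarks}\label{sec5}

Entropy and noise conditions alone determine the worst-case exponent of active learning. For $\rho>2$ this exponent is $1/\rho$, whether the noise is bounded or unrestricted. For $2-\kappa\leq\rho\leq2$, every class can be learned at the exponent of \cite{CN}.

Our results concern the number of labels only. The cells may be tiny, so the procedure can consume very many unlabelled points, and it searches exhaustively over the brackets. Its output need not belong to the class of Bayes rules. Unlike the methods of \cite{Han,Kol}, it requires that the Bayes rule itself be contained in a bracket, and it uses the value of $\kappa$. We also do not determine whether a log-factor is necessary when \eqref{nolog} fails.

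\appendix

\section{General Convergence Results}

\begin{proof}[Proof of Lemma \ref{probe}]
By symmetry, assume $x\geq0$. Since $T$ is bounded, all quantities are continuous in $x$, so we may assume $0<x<1$. Put $\vartheta:=\operatorname{artanh}x\geq x$, so that $e^{-2\vartheta}=(1-x)/(1+x)$.

\emph{The identity.} The stopping rule depends only on $(|S_t|)_t$. If a stopped path ends at $k>0$, its mirror image is a stopped path whose probability is smaller by the factor $e^{-2\vartheta k}$. On $\{\xi_1=1\}$ we have $S_T\geq0$. Optional stopping of the martingale $e^{-2\vartheta S_t}$ therefore gives
\[
\Prob(Z=1)-\Prob(Z=-1)=\E\big[(1-e^{-2\vartheta S_T})\mathbbm{1}(\xi_1=1)\big]=\frac{1+x}{2}(1-e^{-2\vartheta})=x.
\]
Thus the first claim holds with $b:=\Prob(Z=-1)$, provided $b\leq b_K(x)$.

\emph{The bias.} Relative to the fair walk, a path of length $t$ ending at $-k$ has likelihood ratio
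\[
(1-x^2)^{t/2}e^{-\vartheta k}\leq\exp(-tx^2/2-kx).
\]
To stop at $-2h$ by (P3), the walk must reach $-h$ before returning to $0$, and then fall by $h$ within $\bar\tau_h$ steps. For the fair walk, the first event has probability $1/(2h)$. By the maximal form of Hoeffding's inequality, the second has conditional probability at most $\exp(-h^2/(2\bar\tau_h))=(h/K)^a$. These paths contribute at most $(2h)^{-1}(h/K)^ae^{-hx}$ to $b$.

The fair walk stays negative up to time $K^2$ with probability at most $1/(2K)$. This is clear for $K=1$, and otherwise follows from $\binom{2k}{k}4^{-k}\leq(2k)^{-1/2}$ with $2k=K^2$ \cite[Chapter III]{Fel}. So (P2) contributes at most
\[
(2K)^{-1}e^{-K^2x^2/2}\leq K^{-1}e^{-Kx}.
\]
Summing the contributions gives $b\leq b_K(x)$.

\emph{The cost.} We ignore (P2), which can only increase $T$. Let stage $h$ start at time $\sigma_h$ and end when $|S_t|\in\{0,2h\}$. If it is entered, its length is independent of the past and distributed as the exit time $\tau_h$ of $S$ from $(-h,h)$. Let $\pi_h$ be the probability that $|S|$ reaches $h$ before returning to $0$. The gambler's ruin formulas \cite[Chapter XIV]{Fel} give
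\[
\pi_h=\frac{x}{\tanh(h\vartheta)},\qquad\E\tau_h=\frac{h\tanh(h\vartheta)}{x}.
\]
Stage $h$ thus contributes at most $\pi_h\E\tau_h=h$ to $\E T$, and $\E T\leq1+\sum_hh=2K$. This proves the claim if $Kx\leq1$.

Let $Kx>1$. Stage $2h$ is entered only if stage $h$ is entered and lasts longer than $\bar\tau_h$. We have $\E\tau_{2h}\leq4\E\tau_h$ and $\E\tau_h\leq h/x$. By Markov's inequality, stage $2h$ contributes at most
\[
\pi_h\,\Prob(\tau_h>\bar\tau_h)\,\E\tau_{2h}\leq4h\,\frac{h}{x\bar\tau_h}=\frac{8a\log(K/h)}{x}.
\]
We use this for the at most $\log_2(Kx)$ values of $h$ with $1/x\leq h<K$. The first step and the stages below $2/x$ contribute at most $4/x$. Hence $\E T\lesssim x^{-1}\log^2(e+Kx)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{general}]
Condition on the levels before $j$. The $m_j$ pairs $(X,Z)$ are then i.i.d. By Lemma \ref{probe}, the probability $q(L,U)$ that one of them contradicts $(L,U)$ satisfies
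\begin{equation}\label{q}
q(L,U)\geq\int_{R_{j-1}\cap L}\bar s_-\dP+\int_{R_{j-1}\setminus U}\bar s_+\dP.
\end{equation}
Since $L_j^*$ and $U_j^*$ are unions of cells, $\bar s\geq0$ on $L^*_j$ and $\bar s\leq0$ outside $U_j^*$. The same lemma therefore gives $q(L_j^*,U_j^*)\leq v_j$.

The number $N(L,U)$ of contradictions is binomial with parameters $m_j$ and $q=q(L,U)$. Thus
\[
\E\exp\big(m_jq/2-N(L,U)\big)\leq\exp\big(m_jq(e^{-1}-1/2)\big)\leq1.
\]
By Jensen's inequality, the maximum of $m_jq/2-N$ over $\mathcal{B}_j$ has expectation at most $\log|\mathcal{B}_j|$. Using $N(\hat L_j,\hat U_j)\leq N(L_j^*,U_j^*)$, we obtain
\begin{equation}\label{select}
\E\,q(\hat L_j,\hat U_j)\leq2v_j+2\log|\mathcal{B}_j|/m_j.
\end{equation}

The set $R_i$ is the disjoint union of $R_J$, the sets $R_{j-1}\cap\hat L_j$ on which we predict $1$, and the sets $R_{j-1}\setminus\hat U_j$ on which we predict $0$. Hence
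\[
\int_{(\hat G\triangle\Gs)\cap R_i}|s|\dP\leq P(R_J)+\sum_{j>i}\Big(\int_{R_{j-1}\cap\hat L_j}s_-\dP+\int_{R_{j-1}\setminus\hat U_j}s_+\dP\Big).
\]
Let $\Gamma:=U_J^*\setminus L_J^*$. On a cell outside $\Gamma$, the function $s$ does not change sign, so $s_\pm$ and $\bar s_\pm$ have the same integral. The domains in the sum are disjoint unions of cells. Replacing $s$ by $\bar s$ therefore changes the sum by at most $P(\Gamma)\leq\eps$. Together with $P(R_J)\leq\eps$, \eqref{q} and \eqref{select}, this proves \eqref{err}.

Finally, let $z:=1/\max_jK_j^2$ and let $W_j$ be the number of labels used at level $j$. Every probe has $zT\leq1$, so $e^{zT}\leq1+2zT$. By Lemma \ref{probe}, the conditional expectation of $e^{zW_j}$ given the earlier levels is at most $\exp(2zC_aw_j)$. Thus $\E\exp(z\sum_jW_j)\leq e^{zn/2}$, and Markov's inequality gives the last claim.
\end{proof}

\section{Convergence Rates for Active Learning}

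\subsection{Proof of the Main Result}

We first transfer the noise condition from $s$ to $\bar s$.

\begin{lemma}\label{rearr}
In the setting of Proposition \ref{general}, assume \eqref{noise} with $\kappa<\infty$. For every nonincreasing $g:[0,\infty)\to[0,\infty)$,
\[
\int_{R_{j-1}}g(|\bar s|)\dP\leq\eps g(0)+\int_0^{2\delta_j}g(c_1t^{\kappa-1})\,\mathrm{d}t.
\]
\end{lemma}

\begin{proof}
The set $\Gamma=U_J^*\setminus L_J^*$ contributes at most $\eps g(0)$. Order the non-null cells in $R_{j-1}\setminus\Gamma$ so that their values $y_1\leq y_2\leq\dots$ of $|\bar s|$ increase. Let $t_k\leq2\delta_j$ be the total mass of the first $k$ cells, and $t_0:=0$. As $s$ does not change sign on any of them, \eqref{noise} applied to their union gives $c_1t_k^\kappa\leq t_ky_k$. Hence $g(y_k)\leq g(c_1t^{\kappa-1})$ for $t\in(t_{k-1},t_k]$. Integrate and sum over $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
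We use Definition \ref{alg} with $i=0$, $R_0=\mathbb{R}^d$ and the $\delta_j$-bracketings from (a). The number $J$ is chosen at the end. In each of four cases we specify $a$, a scale $\Delta\in[\eps,1]$ and tolerances $\eps_j\leq\eps$. We then set
\[
m_j:=\lceil A\delta_j^{-\rho}/\eps_j\rceil,
\]
and let $K_j$ be the smallest power of two with $K_j\geq\min\{\delta_j,\Delta\}/\eps_j$. The right-hand side is at least $1$. Note that $\log|\mathcal{B}_j|/m_j\leq\eps_j$. For $\delta_j\leq\Delta$, the choice \eqref{crude} gives
\begin{equation}\label{fine}
v_j\leq8\eps_j,\qquad w_j\lesssim A\delta_j^{2-\rho}\eps_j^{-2}.
\end{equation}
We show that one can take $v_j\lesssim\eps_j$ for all $j$. Under \eqref{nolog} we also show that, for some $c>0$,
\begin{equation}\label{goal1}
\sum_j\eps_j\lesssim\eps,\qquad\sum_jw_j\lesssim A\eps^{-1/r},\qquad\max_jK_j^2\lesssim\eps^{c-1/r}.
\end{equation}
Otherwise we show that
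\begin{equation}\label{goal2}
\sum_j\eps_j=J\eps,\qquad\sum_jw_j\lesssim AJ^3\eps^{-1/r},\qquad\max_jK_j^2\lesssim\eps^{-1/r}.
\end{equation}
No hidden constant depends on $A$ or $J$.

\medskip\noindent\emph{Case 1: $\rho>2$.} Here $r=1/\rho$. Take $a=2$, $\Delta=1$, $\eta:=(\rho-2)/4$ and $\eps_j:=\eps(\eps/\delta_j)^\eta$. By \eqref{fine}, $w_j\lesssim A\eps^{-\rho}(\eps/\delta_j)^{2\eta}$. Also $K_j^2\lesssim\eps^{-2-2\eta}=\eps^{2\eta-\rho}$. Summing geometric series gives \eqref{goal1}.

\medskip\noindent\emph{Case 2: $\rho<2$ and $2-\rho<\kappa<\infty$.} Take $\Delta:=\eps^{1/\kappa}$, so that $\eps^{-1/r}=\Delta^{2-\rho}\eps^{-2}$. Choose $\alpha\in[0,1)$ such that $\zeta:=\alpha(\kappa-1)$ lies in $(1-\rho,1)$. If $\rho>1$, then $\alpha=0$ works. If $\rho\leq1$, such an $\alpha$ exists because $\kappa-1>1-\rho$. Fix $\eta>0$ with $2\eta<\min\{\rho,2-\rho,\zeta+\rho-1\}$ and put
\[
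\eps_j:=\eps\min\{\delta_j/\Delta,\Delta/\delta_j\}^\eta.
\]
Then $\sum_j\eps_j\lesssim\eps$ and $K_j^2\lesssim\Delta^{2-2\eta}\eps^{-2}=\Delta^{\rho-2\eta}\eps^{-1/r}$. For $\delta_j\leq\Delta$, \eqref{fine} gives
\begin{equation}\label{w1}
w_j\lesssim A\eps^{-1/r}(\delta_j/\Delta)^{2-\rho-2\eta}.
\end{equation}

Now let $\delta_j>\Delta$, so that $\Delta/\eps_j\leq K_j\leq2\Delta/\eps_j$. We apply Lemma \ref{rearr} with $g=b_{K_j}$. Its first term is at most $4\eps/K_j\leq4\eps_j$. If $\kappa>1$, put $\kappa':=\kappa/(\kappa-1)$ and $a:=\kappa'+1$. Since $\int_0^\infty\exp(-hc_1t^{\kappa-1})\,\mathrm{d}t\lesssim h^{-1/(\kappa-1)}$, the second term is at most a constant times
\begin{equation}\label{bias}
\sum_hh^{-\kappa'}(h/K_j)^{\kappa'+1}\leq2K_j^{-\kappa'}\leq2\eps_j(\eps_j/\eps)^{1/(\kappa-1)}\leq2\eps_j.
\end{equation}
If $\kappa=1$, put $a:=1+1/\eta$. Then $\Delta=\eps$ and $K_j\geq(\delta_j/\eps)^\eta$, and the second term equals
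\[
4\delta_jK_j^{-a}\sum_hh^{a-1}e^{-c_1h}\lesssim\delta_j(\eps/\delta_j)^{1+\eta}=\eps_j.
\]
So $v_j\lesssim\eps_j$ in both cases.

For the cost, use $\psi_K(y)\lesssim K\min\{1,(Ky)^{-\alpha}\}$ and $K_j\geq\Delta/\eps=\Delta^{1-\kappa}$. Lemma \ref{rearr} gives
\[
\int_{R_{j-1}}\psi_{K_j}(|\bar s|)\dP\lesssim K_j\Big(\eps+\int_0^{2\delta_j}(\Delta/t)^\zeta\,\mathrm{d}t\Big)\lesssim K_j\Delta^\zeta\delta_j^{1-\zeta}.
\]
We may therefore take
\begin{equation}\label{w2}
w_j\lesssim A\Delta^{1+\zeta}\delta_j^{1-\zeta-\rho}\eps_j^{-2}=A\eps^{-1/r}(\Delta/\delta_j)^{\zeta+\rho-1-2\eta}.
\end{equation}
The last exponents in \eqref{w1} and \eqref{w2} are positive, and \eqref{goal1} follows.

\medskip\noindent\emph{Case 3: $\rho+\kappa\leq2$.} Here $r=1$ and $\kappa<2$. Take $a=3$, $\Delta=\sqrt\eps$ and $\eps_j=\eps$. Then $K_j^2\leq4/\eps$. Condition \eqref{noise} also holds with exponent $2$. The argument leading to \eqref{bias}, applied with this exponent, gives $v_j\lesssim\eps$ for $\delta_j>\Delta$. For the cost, apply Lemma \ref{rearr} with the true $\kappa$ and $g(y)=\min\{K_j,\log^2(e+K_j)/y\}$, which dominates $\psi_{K_j}$ on $[0,1]$. Since $\eps K_j\leq2\delta_j$, we obtain for all $j$
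\[
w_j\lesssim m_j\big(\delta_j+J^2\delta_j^{2-\kappa}\big)\lesssim AJ^2\delta_j^{2-\kappa-\rho}/\eps\leq AJ^2/\eps.
\]
This proves \eqref{goal2}.

\medskip\noindent\emph{Case 4: $\rho=2$, or $\rho<2$ and $\kappa=\infty$.} Here $r=1/2$. With $a=2$, $\Delta=1$ and $\eps_j=\eps$, we have $K_j\leq1/\eps$, and \eqref{fine} gives \eqref{goal2}.

\medskip\noindent\emph{The budget.} Put $\Lambda_J:=1$ under \eqref{nolog} and $\Lambda_J:=J^3$ otherwise. Choose $C_0\geq1$ such that $4C_a\sum_jw_j\leq C_0A\Lambda_J2^{J/r}$ for all $J$. Let $J$ be the largest positive integer with $C_0A\Lambda_J2^{J/r}\leq n$. If there is none, then $n\lesssim A$ and the theorem is trivial. Otherwise $\eps\geq1/n$, so (a) supplies all bracketings, and
\[
J\leq\log_2n,\qquad\eps\lesssim(A\Lambda_J/n)^r.
\]
The learner runs the procedure and returns $\emptyset$ if it would need more than $n$ labels. By Proposition \ref{general}, this has probability at most $\exp(-c'\eps^{-c})$ under \eqref{goal1} and at most $\exp(-c'J^3)$ under \eqref{goal2}, for some $c'>0$. Both are $O(\eps)$. By \eqref{err} and $\df\leq1$, the expected excess risk is $O(\eps)$ in the first case and $O(J\eps)$ in the second. This is the assertion.
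\end{proof}

\subsection{Proofs for Regular Boundaries}

\begin{proof}[Proof of Corollary \ref{examples}]
As $P\leq M\lambda$, it suffices to find brackets whose gaps have Lebesgue measure $O(\delta)$. The convex sets are contained in $\exp(O(\delta^{-(d-1)/2}))$ such brackets, see \cite{Bro} and \cite[Section 8.4]{Dud}. This proves (b).

Suppose that $\mathcal{F}$ has a uniform $\delta$-net with $e^H$ elements. Given a piece $D\cap\{\iota x_j\leq\gamma(x_{-j})\}$, choose $\tilde\gamma$ in the net within $\delta$ of $\gamma$. Round $D$ inwards and outwards to boxes $D^-$ and $D^+$ on a grid of mesh $\delta$, where $D^-$ may be empty. The bracket
\[
\big(D^-\cap\{\iota x_j\leq\tilde\gamma(x_{-j})-\delta\},\ D^+\cap\{\iota x_j\leq\tilde\gamma(x_{-j})+\delta\}\big)
\]
contains the piece and has a gap of measure $O(\delta)$. Taking unions of at most $u$ of these gives a bracketing of log-cardinality $O(H+\log(2/\delta))$.

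In case (a), $H\lesssim\delta^{-(d-1)/\beta}$ by \cite{KT}, so Theorem \ref{main} applies with constant $A$. In case (c) we count networks as in \cite[Lemma 3.3]{Mey}. After unused units are deleted, the position and value of each nonzero weight take $O(\log\delta^{-1})$ bits. Thus $H\lesssim\delta^{-\rho}\log^2\delta^{-1}$ for small $\delta$, and Theorem \ref{main} applies with $A\asymp\log^2n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{frag}]
If $\rho+\kappa\geq2$, then $r'=r$ and Corollary \ref{examples}(a) applies. Assume $\rho+\kappa<2$. Then $\beta>1$, so the boundary function $\gamma$ is $B$-Lipschitz for the maximum norm. Let $\eps=2^{-J}$ with $J$ large, and let $\Delta$ be the power of two in $[\eps^{1/\kappa},2\eps^{1/\kappa})$. With $\mu:=c_1\Delta^{\kappa-1}/2$ we have
\[
\eps^{-1/r'}\asymp\Delta^{2-\rho}\eps^{-2}\asymp\Delta^{-\rho}\mu^{-2}.
\]
We first find a bracket that contains $\Gs$ and has a gap of mass $O(\Delta)$. As in \cite{CN}, we use line searches and interpolation. Since \eqref{noise} says nothing about an individual line, the lines are random and each search reports its own accuracy.

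\medskip\noindent\emph{Step 1: Tests.} Partition $[0,1]^d$ into cubes of side $\Delta$. Call a cube \emph{mixed} if it meets both $\Gs$ and its complement. Call it \emph{weak} if it is mixed or the $P$-average of $s$ over it lies in $[-\mu,\mu]$. Each vertical column contains at most $B+2$ mixed cubes. The union $D$ of the other weak cubes satisfies $c_1P(D)^\kappa\leq\mu P(D)$. Hence $P(D)\leq\Delta$ and $\lambda(D)\leq M\Delta$. If $\nu(y)$ is the number of weak cubes in the column above $y\in[0,1]^{d-1}$, then
\begin{equation}\label{weak}
\int\nu(y)\,\mathrm{d}y\leq M':=B+2+M.
\end{equation}
To \emph{test} a cube, draw $\lceil8\mu^{-2}\log(2\Delta^{-d}/\eps)\rceil\lesssim J\mu^{-2}$ labels from it. The answer is the sign of their mean if the mean exceeds $\mu/2$ in absolute value, and $0$ otherwise. Answers are stored and reused. For the analysis we may thus regard the means of all cubes as generated in advance.

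Let $\Omega$ be the event that all these means are within $\mu/2$ of their expectations. By Hoeffding's inequality, $\Prob(\Omega)\geq1-\eps$. On $\Omega$, a cube with answer $1$ meets $\Gs$, a cube with answer $-1$ meets its complement, and a cube with answer $0$ is weak.

\medskip\noindent\emph{Step 2: Line search.} Number the cubes above $y$ by $1,\dots,1/\Delta$ from the bottom. Start with $k^-=0$ and $k^+=1/\Delta+1$. Consider the cubes strictly between $k^-$ and $k^+$ that this search has not yet examined, and test a median one, say $k$. Set $k^-:=k$ if the answer is $1$, and $k^+:=k$ if it is $-1$. Repeat until no such cube is left.

Each nonzero answer at least halves the number of candidates, so there are at most $J+1$ of them. Let $z(y)$ be the number of zero answers. At the end, $k^+-k^-\leq z(y)+1$. On $\Omega$ we have $z(y)\leq\nu(y)$, and the Lipschitz property gives
\[
(k^--1-B)\Delta\leq\gamma(y)\leq(k^++B)\Delta.
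\]
For the initial values of $k^\pm$ these inequalities follow from $0\leq\gamma\leq1$. Hence, on $\Omega$,
\begin{equation}\label{line}
|k^-\Delta-\gamma(y)|\leq\Delta(y):=(z(y)+1+B)\Delta.
\end{equation}

\medskip\noindent\emph{Step 3: Interpolation.} Let $N:=\lceil\Delta^{-1/\beta}\rceil$, and let $m$ be the largest integer strictly below $\beta$. An \emph{attempt} draws $\chi$ uniformly from $[0,1)^{d-1}$ and runs the line search at the nodes
\[
\frac{k+\chi}{(m+1)N},\qquad k\in\{0,\dots,(m+1)N-1\}^{d-1}.
\]
There are $V\asymp\Delta^{-\rho}$ nodes. The attempt is abandoned as soon as its searches have received more than $2M'V$ zero answers in total. By \eqref{weak}, the sum of $\nu$ over the nodes has expectation at most $M'V$. So, given any test answers for which $\Omega$ holds, an attempt is completed with probability at least $1/2$.

We make up to $J$ independent attempts and return $\emptyset$ if none is completed. The probability that $\Omega$ holds and an attempt is completed is at least $1-2\eps$. In every case we perform $O(J^2V)$ tests, and therefore use $O(J^3\eps^{-1/r'})$ labels.

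Take a completed attempt and partition $[0,1]^{d-1}$ into blocks of side $1/N$. Each block contains a tensor grid of $(m+1)^{d-1}$ nodes. On the block, let $\hat\gamma$ be the tensor Lagrange interpolant of the values $k^-\Delta$. The basis polynomials are bounded there by $(m+1)^{m(d-1)}$. Interpolation reproduces the Taylor polynomial of $\gamma$ of degree $m$, which is within $O(N^{-\beta})=O(\Delta)$ of $\gamma$ on the block. By \eqref{line} and $\Delta(y)\geq\Delta$, there is a constant $C_1=C_1(\beta,B,d)$ such that on $\Omega$
\[
|\hat\gamma-\gamma|\leq\hat\Delta:=C_1\sum_{\text{nodes $y$ in the block}}\Delta(y).
\]
Thus the bracket formed by $L_0:=\{x_d\leq\hat\gamma-\hat\Delta\}$ and $U_0:=\{x_d\leq\hat\gamma+\hat\Delta\}$ contains $\Gs$ on $\Omega$. Since the attempt was completed,
\[
P(U_0\setminus L_0)\leq2MC_1N^{1-d}\sum_y\Delta(y)\leq C_2\Delta
\]
for a constant $C_2\geq2$.

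\medskip\noindent\emph{Step 4: Refinement.} Let $i$ be the largest integer with $\delta_i\geq C_2\Delta$. For large $J$ we have $0\leq i<J$. Run Definition \ref{alg} on fresh data with $R_i:=U_0\setminus L_0$, the bracketings from Corollary \ref{examples}(a), $a=2$, $K_j:=\delta_j/\eps$ and $m_j:=\lceil\delta_j^{-\rho}/\eps\rceil$. Return $L_0\cup\hat G$. By \eqref{crude},
\[
v_j=8\eps,\qquad\sum_{j>i}w_j\lesssim\eps^{-2}\sum_{j>i}\delta_j^{2-\rho}\lesssim\eps^{-1/r'},\qquad\max_jK_j^2\lesssim\eps^{-1/r'}.
\]
Let $J$ be the largest integer with $C_0J^32^{J/r'}\leq n$. If $C_0$ is large enough, Steps 1--3 use at most $n/2$ labels. By Proposition \ref{general}, Step 4 would need more than $n/2$ labels with probability at most $\exp(-c'J^3)\lesssim\eps$, and in that event we return $\emptyset$. If $(L_0,U_0)$ contains $\Gs$, then $L_0\cup\hat G$ errs only on $R_i$. So \eqref{err} bounds the expected excess risk by $O(J\eps)=O(n^{-r'}\log^{1+3r'}n)$.
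\end{proof}

\section{Lower Bound}

Throughout this appendix, $P$ is uniform on $[0,1]^d$. We begin with a version of Assouad's argument for sequential designs.

\begin{lemma}\label{assouad}
Let $G_0,E_1,\dots,E_N$ be disjoint sets with $\lambda(E_k)=w/N$, where $0<w\leq1-c_1$. Let $\mu\in(0,c_1]$ satisfy $n\mu^2\leq(1-c_1)N/4$. If $\kappa<\infty$, assume also $\mu\geq c_1(w/(1-c_1))^{\kappa-1}$. For $\omega\in\{-1,1\}^N$, define $\Q_\omega$ by $s=1$ on $G_0$, $s=\mu\omega_k$ on $E_k$, and $s=-1$ elsewhere. Then every $\Q_\omega$ satisfies \eqref{noise}, and every learner with budget $n$ has expected excess risk at least $\mu w/4$ under some $\Q_\omega$.
\end{lemma}

\begin{proof}
Let $\kappa<\infty$ and $\lambda(D)=t$. If $t\leq w/(1-c_1)$, then $\int_D|s|\dP\geq\mu t\geq c_1t^\kappa$. Otherwise $\int_D|s|\dP\geq t-w\geq c_1t\geq c_1t^\kappa$. This proves \eqref{noise}.

Let $\Prob_\omega$ be the joint law of the unlabelled sequence, the learner's randomness and the requested labels. Let $\omega^k$ be $\omega$ with entry $k$ flipped, and let $n_k$ count the requests in $E_k$. By the chain rule for the Kullback--Leibler divergence,
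\[
\mathrm{KL}(\Prob_\omega,\Prob_{\omega^k})=\E_\omega[n_k]\,\mu\log\frac{1+\mu}{1-\mu}\leq\E_\omega[n_k]\,\frac{2\mu^2}{1-c_1}.
\]
The average over $k$ is at most $1/2$. By the inequalities of Pinsker and Jensen, the average of the total variation distances $\mathrm{TV}(\Prob_\omega,\Prob_{\omega^k})$ is at most $1/2$ as well.

For any output, the excess losses on $E_k$ under $\omega$ and $\omega^k$ sum to $\mu w/N$. Their expectations therefore sum to at least $(\mu w/N)(1-\mathrm{TV}(\Prob_\omega,\Prob_{\omega^k}))$. Summing over $k$ and averaging over $\omega$ gives an average risk of at least $\mu w/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
For each large integer $q$ we construct sets as in Lemma \ref{assouad} with $N\asymp w^{-\rho}$, such that all Bayes rules lie in the class at hand.

For boundary fragments, let $\phi\geq0$ be a nonzero smooth function with compact support in $(0,1)^{d-1}$. Put $G_0:=\{x_d=0\}$ and
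\[
E_k:=\{x\ |\ 0<x_d\leq cq^{-\beta}\phi(qx_{-d}-k)\},\qquad k\in\{0,\dots,q-1\}^{d-1}.
\]
The bumps have disjoint supports. For small $c>0$, independent of $q$, every sum of distinct bumps lies in $\mathcal{F}_{\beta,B}$ and is at most $1$. So all Bayes rules belong to $\mathcal{G}_{\beta,B}$, which is contained in the class of Corollary \ref{examples}(a). Here $N=q^{d-1}$ and $w\asymp q^{-\beta}$.

For convex sets, take $N\asymp q^{d-1}$ disjoint congruent caps $E_k$ of angular radius $\asymp1/q$ in the ball inscribed in $[0,1]^d$. Let $G_0$ be the rest of the ball. Every Bayes rule is the intersection of the ball with half-spaces. Each cap has volume $\asymp q^{-(d+1)}$, so $w\asymp q^{-2}$.

We apply Lemma \ref{assouad} twice, each time with $q$ just large enough for its assumptions to hold.
\begin{itemize}
\item With $\mu=c_1$ we get $w\asymp n^{-1/\rho}$ and a lower bound of order $n^{-1/\rho}$.
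\item With $\mu=c_1(w/(1-c_1))^{\kappa-1}$ we get $w\asymp n^{-1/(2\kappa+\rho-2)}$ and a lower bound of order $n^{-\kappa/(2\kappa+\rho-2)}$. If $\kappa=\infty$, we instead fix $q$ and take $\mu\asymp n^{-1/2}$, which gives $n^{-1/2}$.
\end{itemize}
This proves the bound $n^{-r'}$ for all three classes.

It remains to prove the bound $1/n$ for the classes in Corollary \ref{examples}(a),(b). Let $N:=4n$ and $E_k:=[(k-1)/N,k/N]\times[0,1]^{d-1}$. Both classes contain $\emptyset$ and every $E_k$; in case (a) take $D=E_k$, $\iota=-1$ and $\gamma=0$. Let $\Q_0,\Q_1,\dots,\Q_N$ be the noiseless distributions with Bayes rules $\emptyset,E_1,\dots,E_N$. They satisfy \eqref{noise}.

If $\E_0\lambda(\hat G_n)\geq1/4$, we are done. Otherwise, note that the runs under $\Q_0$ and $\Q_k$ coincide unless a label in $E_k$ is requested. Almost surely, at least $3N/4$ slabs receive no request. Therefore
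\[
\sum_{k=1}^N\E_k\lambda(E_k\setminus\hat G_n)\geq\E_0\sum_{k=1}^N\lambda(E_k\setminus\hat G_n)\mathbbm{1}(\text{no request in }E_k)\geq\frac34-\frac14.
\]
So the expected excess risk is at least $1/(8n)$ under some $\Q_k$.
\end{proof}

\end{document}
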